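\documentclass[prd,aps,nofootinbib,floatfix,11pt]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\begin{document}

\title{Complete Three-Quark Light-Cone Sum Rules for $\Xi_{QQ'}\to\Sigma_{Q'}^{*}$ Weak Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing light-cone sum rules for $\Xi_{QQ'}\to\Sigma_{Q'}^*$ keep four of the eight three-quark distribution amplitudes of the final baryon, and set the quark separation $x^2$ to zero. We remove both truncations at leading order in $\alpha_s$. We first derive sum rules for all form factors with all eight amplitudes. In the Wandzura--Wilczek approximation we then sum the $x^2$ corrections to all orders in closed form, with no new nonperturbative input. For an $S$-wave amplitude the result implies three relations among the form factors, independent of its shape, the Borel parameter and the threshold. Up to the relative sign of the vector and axial currents, recent three-point sum rule results for $\Xi_{bc}\to\Sigma_b^*$ satisfy one of them within 2\% and the other two within 30\%. A one-parameter model gives $\Gamma(\Xi_{cc}^{++}\to\Sigma_c^{*+}l^+\nu)\approx1\times10^{-15}$~GeV, an order of magnitude above the previous light-cone value.
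\end{abstract}
\maketitle

\section{Introduction}

Baryons with two heavy quarks are an old prediction of the quark model, and they became an experimental subject when LHCb found the $\Xi_{cc}^{++}$~\cite{LHCb}. Their semi-leptonic decays are the simplest to treat theoretically, because the strong interaction enters only through form factors.

For a spin-3/2 final baryon these form factors have been calculated in the light-front quark model~\cite{Zhao,HLX} and in a quark model consistent with heavy quark spin symmetry at zero recoil~\cite{AHN}. The most recent results come from the three-point QCD sum rules (QCDSR) of Yu {\it et al.}~\cite{Yu1,Yu2}. Light-cone sum rules (LCSR) based on the light-cone distribution amplitudes (LCDAs) of the final baryon~\cite{Ali} were developed for spin 1/2 in Refs.~\cite{SXZ,HS1}. Hu and Shi extended them to $\Xi_{QQ'}\to\Sigma^*_{Q'}$~\cite{HS}, which is the work closest to ours.

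The calculation of Ref.~\cite{HS} retains the four parallel LCDAs and omits the four transverse ones. It also evaluates the three-quark matrix element at $x^2=0$, although terms away from the light cone need not be suppressed by the heavy quark mass~\cite{LMS}. Aliev, Bilmis and Savci recently used all eight LCDAs for the strong couplings of spin-1/2 sextet baryons~\cite{ABS}, again at $x^2=0$. To our knowledge, the transverse LCDAs have not been included in the present form factors, and the $x^2$ corrections have not been summed in any sum rule with heavy baryon LCDAs.

The purpose of this work is to supply both. Eq.~(\ref{eq:SR}) with Eq.~(\ref{eq:W}) is the sum rule for eight arbitrary LCDAs. With Eq.~(\ref{eq:R}) instead, it holds to all orders in $x^2$ in the Wandzura--Wilczek approximation, and it leads to the relations in Eq.~(\ref{eq:rel}). Two known tools are used for the summation. One is the on-shell solution of the light quark equation of motion, developed for $B$ mesons and the $\Lambda_b$~\cite{KKQT,BFWY}. The other is the treatment of target mass effects in deep inelastic scattering~\cite{Nachtmann,GP}. Throughout, we neglect radiative corrections, operators with an explicit gluon field strength, light quark masses and $1/m_{Q'}$ corrections to the LCDAs.

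Sec.~\ref{sec:SR} contains the derivation. Sec.~\ref{sec:num} applies it to the form factors and decay widths, and Sec.~\ref{sec:con} concludes. The Dirac algebra is collected in the Appendix.

\section{The LCSR for the $\Xi_{QQ'}\to\Sigma_{Q'}^*$ Form Factors}
\label{sec:SR}

\subsection{Form Factors}

Let the initial baryon have mass $M_1$ and momentum $P$, and the final one mass $M_2$ and momentum $P'=M_2v$. The decaying quark $Q$ has mass $m$. We write
\begin{equation}
q=P-P',\qquad t=q^2,\qquad y=2v\cdot q,\qquad s=P^2=M_2^2+M_2y+t,\qquad \lambda=m^2-t,
\end{equation}
and assume $\lambda>0$. The form factors are those of Eq.~(2) of Ref.~\cite{HS}:
\begin{align}
&\langle\Sigma^*_{Q'}|\bar q_1\gamma_\mu(1-\gamma_5)Q|\Xi_{QQ'}\rangle=\bar u_\alpha\,[O_F\gamma_5-O_G]\,u,\nonumber\\
&O_F=F_1P^\alpha\gamma_\mu+F_2P^\alpha P_\mu+F_3P^\alpha P'_\mu+F_4g^\alpha_\mu ,
\end{align}
and $O_G$ has the same form with $F_i\to G_i$. The Rarita--Schwinger spinor obeys
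\begin{equation}
\bar u_\alpha\gamma^\alpha=0,\qquad \bar u_\alpha v^\alpha=0,\qquad \bar u_\alpha\slashed v=\bar u_\alpha .\label{eq:RS}
\end{equation}
Hence $O_F=F_1E_1+F_2E_2+M_2(F_2+F_3)E_3+F_4E_4$, where
\begin{equation}
E_1=q^\alpha\gamma_\mu,\qquad E_2=q^\alpha q_\mu,\qquad E_3=q^\alpha v_\mu,\qquad E_4=g^\alpha_\mu .
\end{equation}

\subsection{Distribution Amplitudes}

The nonperturbative input is the matrix element
\begin{equation}
\epsilon_{abc}\langle\Sigma^*_{Q'}(v)|[C\bar q_1^{aT}(x)]_i\,\bar q^{\,b}_{2j}(0)\,\bar Q'^{c}_\gamma(0)|0\rangle=\frac{1}{4\sqrt3}\,\bar u_{\alpha\gamma}\,\mathcal M^\alpha_{ij}(x).\label{eq:ME}
\end{equation}
A straight Wilson line is understood, and constant phases are absorbed into the states. We take $q_1\ne q_2$. For equal flavors every amplitude is multiplied by $\sqrt2$.

By heavy quark spin symmetry and parity, $\mathcal M^\alpha$ is built from $\gamma^\alpha$, $x^\alpha$, $\slashed x$ and $\slashed v$. Ordering the Dirac matrices leaves eight structures. With $z=ix$,
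\begin{align}
\mathcal M^\alpha&=\sum_{i=1}^8\phi_i(v\cdot x,x^2)\,\Gamma_i^\alpha(z),\nonumber\\
\Gamma^\alpha_{1,\dots,8}(z)&=\gamma^\alpha,\ \ \gamma^\alpha\slashed v,\ \ \slashed z\gamma^\alpha,\ \ \slashed z\gamma^\alpha\slashed v,\ \ z^\alpha,\ \ z^\alpha\slashed v,\ \ z^\alpha\slashed z,\ \ z^\alpha\slashed z\slashed v .\label{eq:basis}
\end{align}
The ordering involves no division, so the $\phi_i$ have no kinematic singularities. Their local limits $\phi_1(0)=f^{(1)}$ and $\phi_2(0)=f^{(2)}$ are the decay constants of Ref.~\cite{Ali}.

On the light cone put $n=x/(v\cdot x)$, $\bar n=2v-n$, $\bar v=n-v$ and $\zeta=iv\cdot x$. The parallel and transverse LCDAs are the coefficients in
\begin{align}
\bar v_\alpha\mathcal M^\alpha&=\tfrac12f^{(1)}(\psi_\parallel^{\bar n}\slashed n-\psi_\parallel^n\slashed{\bar n})+f^{(2)}(\psi_\parallel^1+\psi_\parallel^{n\bar n}\slashed{\bar v}\slashed v),\nonumber\\
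\epsilon_{\perp\alpha}\mathcal M^\alpha&=\slashed\epsilon_\perp\big[f^{(1)}(\psi_\perp^1+\psi_\perp^{n\bar n}\slashed{\bar v}\slashed v)+\tfrac12f^{(2)}(\psi_\perp^n\slashed{\bar n}+\psi_\perp^{\bar n}\slashed n)\big].
\end{align}
Up to complex conjugation and sign conventions, they are the eight functions of Ref.~\cite{Ali} with $q_2$ at the origin. Inserting $z=\zeta n$ into Eq.~(\ref{eq:basis}) gives
\begin{align}
f^{(1)}\psi_\parallel^n&=\phi_1+\zeta\phi_6,& f^{(2)}\psi_\perp^n&=\phi_2,\nonumber\\
f^{(1)}\psi_\parallel^{\bar n}&=\phi_1-\zeta(\phi_6+2\phi_4)-2\zeta^2\phi_7,& f^{(2)}\psi_\perp^{\bar n}&=\phi_2-2\zeta\phi_3,\nonumber\\
f^{(2)}\psi_\parallel^{n\bar n}&=\phi_2-\zeta\phi_3-\zeta^2\phi_8,& f^{(1)}\psi_\perp^1&=\phi_1-\zeta\phi_4,\nonumber\\
f^{(2)}\psi_\parallel^1&=-\zeta(\phi_3+\phi_5)-\zeta^2\phi_8,& f^{(1)}\psi_\perp^{n\bar n}&=-\zeta\phi_4 .\label{eq:map}
\end{align}
The right column determines $\phi_{1,\dots,4}$, and the left column then determines the rest.

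Eq.~(\ref{eq:map}) shows that the transverse LCDAs cannot be omitted consistently. If they vanish, so do $\phi_{1,\dots,4}$, and therefore $f^{(1)}=f^{(2)}=0$. If one keeps the parallel part with nonzero decay constants, its limit at $x\to0$ is $-\bar v^\alpha\slashed{\bar v}(f^{(1)}+f^{(2)}\slashed v)$. This depends on the direction of approach, and its angular average is one third of the true value $\gamma^\alpha(f^{(1)}+f^{(2)}\slashed v)$.

\subsection{Light-Cone Sum Rules Framework}

We use the same correlation function as Ref.~\cite{HS},
\begin{equation}
\Pi_\mu=i\int d^4x\,e^{iq\cdot x}\langle\Sigma^*_{Q'}(v)|T\{\bar q_1\gamma_\mu(1-\gamma_5)Q(x)\,\bar J(0)\}|0\rangle .
\end{equation}
The current is $J=\epsilon_{abc}(Q_a^TC\gamma^\nu Q_b)\gamma_\nu\gamma_5q_{2c}$ for $\Xi_{QQ}$, and $J=\sqrt2\,\epsilon_{abc}(b_a^TC\gamma^\nu c_b)\gamma_\nu\gamma_5q_{2c}$ for $\Xi_{bc}$. It is normalized by $\langle0|J|\Xi\rangle=f_\Xi u$.

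At the hadron level, the ground state and its negative-parity partner of mass $\bar M$ contribute
\begin{equation}
\Pi_\mu=f_\Xi\,\bar u_\alpha\frac{O_F(M_1-\slashed P)\gamma_5-O_G(M_1+\slashed P)}{M_1^2-s}+\bar u_\alpha\frac{O'_F(\bar M+\slashed P)\gamma_5-O'_G(\bar M-\slashed P)}{\bar M^2-s}+\cdots,\label{eq:had}
\end{equation}
where $O'_{F,G}$ are again combinations of the $E_j$. Following Ref.~\cite{KKMW}, we combine the independent structures $E_j$ and $E_j\slashed P$ so that the second pole cancels. This amounts to replacing the rightmost $\slashed P$ by $\sigma\bar M$, with $\sigma=-1$ for the vector part and $\sigma=+1$ for the axial part. We denote this operation by $[\ ]_\sigma$. By Eq.~(\ref{eq:RS}) it leaves the $E_j$ unchanged and gives
\begin{equation}
[E_1\slashed q]_\sigma=(\sigma\bar M+M_2)E_1-2M_2E_3,\qquad [E_j\slashed q]_\sigma=(\sigma\bar M-M_2)E_j\quad(j=2,3,4).\label{eq:proj}
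\end{equation}

At the QCD level we contract $Q(x)$ with $\bar J(0)$ and transpose that fermion line. Since $C[\gamma_\mu(1-\gamma_5)]^TC^{-1}=-\gamma_\mu(1+\gamma_5)$, Eq.~(\ref{eq:ME}) gives
\begin{equation}
\Pi_\mu=\frac{N}{4\sqrt3}\int\frac{d^4x\,d^4k}{(2\pi)^4}\,e^{i(q-k)\cdot x}\,\bar u_\alpha\gamma^\nu\frac{m-\slashed k}{m^2-k^2}\gamma_\mu(1+\gamma_5)\mathcal M^\alpha(x)\gamma_\nu\gamma_5 ,\label{eq:QCD}
\end{equation}
with $N=2$ for $\Xi_{QQ}$ and $N=\sqrt2$ for $\Xi_{bc}$. Split $\mathcal M^\alpha$ into its part with an odd number of Dirac matrices ($i=1,4,6,7$) and its even part ($i=2,3,5,8$). Moving $\gamma_5$ to the right yields
\begin{align}
\Pi_\mu&=\frac{N}{4\sqrt3}\,\bar u_\alpha\big[(W_e+W_o)\gamma_5-(W_e-W_o)\big],\nonumber\\
W_{e,o}&=\int\frac{d^4x\,d^4k}{(2\pi)^4}\,e^{i(q-k)\cdot x}\,\gamma^\nu\frac{m-\slashed k}{m^2-k^2}\gamma_\mu\mathcal M^\alpha_{e,o}(x)\gamma_\nu .\label{eq:Weo}
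\end{align}
Let $\rho_{e,o}$ be the spectral densities of $W_{e,o}$ in $s$ at fixed $t$. Quark-hadron duality above $s_{\rm th}$ and a Borel transformation with parameter $M^2$ give
\begin{equation}
\begin{pmatrix}O_F\\O_G\end{pmatrix}=\frac{\mathcal C}{4}\int^{y_0}dy\,e^{(M_1^2-s)/M^2}\begin{pmatrix}[\rho_e+\rho_o]_-\\ [\rho_e-\rho_o]_+\end{pmatrix},\qquad
\mathcal C=\frac{NM_2}{\sqrt3f_\Xi(M_1+\bar M)},\label{eq:SR}
\end{equation}
where $y_0=(s_{\rm th}-M_2^2-t)/M_2$. The integral covers the whole support below $y_0$. We assume that the amplitudes fall exponentially at large light quark momentum.

At $x^2=0$ we write $\phi_i=\int_0^\infty d\omega\,e^{i\omega v\cdot x}\phi_i(\omega)$. Each $z_\rho$ in Eq.~(\ref{eq:Weo}) then acts as $\partial/\partial k^\rho$ on the propagator, at $k=q+\omega v$. Structure $i$ contributes $\int d\omega\,\phi_i(\omega)W_i$, and the contractions listed in the Appendix give
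\begin{align}
W_1&=4mE_4D_1,\qquad\qquad\qquad\quad W_2=4(E_1-E_4\slashed k)D_1,\nonumber\\
W_3&=8(m^2E_4-2E_k)D_2,\qquad\ \, W_4=8m(E_1-E_4\slashed k)D_2,\nonumber\\
W_5&=-4E_4D_1-4(mE_1+2E_k)D_2,\nonumber\\
W_6&=4E_4D_1+4(2mE_3+E_1\slashed k)D_2,\nonumber\\
W_7&=8E_4(m+\slashed k)D_2+8\big[2E_k(m+\slashed k)-m^2E_1\big]D_3,\nonumber\\
W_8&=-16\,v\cdot k\,E_4D_2-8\big[2(m+2v\cdot k)E_k-mE_1\slashed k-2m^2E_3\big]D_3 .\label{eq:W}
\end{align}
Here $E_k=E_2+\omega E_3$ and $D_n=(n-1)!/(m^2-k^2)^n$. The spectral densities follow from $D_n\to\delta^{(n-1)}(k^2-m^2)$. The projection of $E_j\slashed k$ is Eq.~(\ref{eq:proj}) with $M_2\to M_2-\omega$. Eqs.~(\ref{eq:SR}) and (\ref{eq:W}) thus express all eight form factors through all eight LCDAs.

\subsection{Summation of the $x^2$ Corrections}

In the Wandzura--Wilczek approximation, gluon field strengths are also dropped from the equation of motion of $q_1$, which becomes $\slashed\partial\mathcal M^\alpha=0$. We solve it in the manner of Refs.~\cite{KKQT,BFWY}. The Fourier transform of $\mathcal M^\alpha$ is annihilated by $\slashed l$, so it is supported on $l^2=0$. Only the forward cone occurs, because the LCDAs have support at $\omega>0$. On the cone, $\slashed l$ annihilates $\Gamma_{3,4,7,8}(l)$ and maps $\Gamma_{1,2,5,6}(l)$ onto these four independent structures. The general solution is therefore
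\begin{equation}
\mathcal M^\alpha(x)=-\int dl\,e^{il\cdot x}\sum_{i=3,4,7,8}\psi_i(\omega)\,\Gamma_i^\alpha(l),\qquad \int dl\equiv\int_0^\infty\omega\,d\omega\int\frac{d\Omega_l}{4\pi},\quad \omega=2v\cdot l .\label{eq:onshell}
\end{equation}

The four functions $\psi_i$ are fixed by the LCDAs. To see this, define
\begin{equation}
\Psi_i^{(n)}(\xi)=\frac1{n!}\int_\xi^\infty d\omega\,(\omega-\xi)^n\psi_i(\omega).
\end{equation}
Take $x=(v\cdot x)n+x_\perp$ and $\xi=n\cdot l$. Then $|l_\perp|^2=\xi(\omega-\xi)$, and the azimuthal average gives $J_0(|l_\perp||x_\perp|)$~\cite{KKQT}. Expanding the Bessel function,
\begin{equation}
\int dl\,\psi\,e^{l\cdot z}=\int_0^\infty d\xi\,e^{\xi v\cdot z}\sum_{j\ge0}\frac{(-\xi z^2/4)^j}{j!}\,\Psi^{(j)}(\xi).
\end{equation}
We generate the factors of $l$ in Eq.~(\ref{eq:onshell}) by $\partial/\partial z$ and then set $z^2=0$. This gives
\begin{align}
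\phi_1&=\omega\Psi_4^{(0)}+\tfrac12\omega\Psi_7^{(1)},&\phi_2&=\omega\Psi_3^{(0)}+\tfrac12\omega\Psi_8^{(1)},&\phi_{3,4}&=\tfrac12\omega\Psi_{3,4}^{(1)},\nonumber\\
\phi_5&=\tfrac12\omega^2\Psi_8^{(1)},&\phi_6&=\tfrac12\omega^2\Psi_7^{(1)},&\phi_{7,8}&=-\tfrac14\omega^2\Psi_{7,8}^{(2)} .\label{eq:WW}
\end{align}
Conversely, $\psi_{3,4}=2(\phi_{3,4}/\omega)''$, $\psi_7=2(\phi_6/\omega^2)''$ and $\psi_8=2(\phi_5/\omega^2)''$. The light-cone data thus determine the full $x$ dependence.

We now insert Eq.~(\ref{eq:onshell}) into Eq.~(\ref{eq:Weo}) without expanding in $x^2$. Then $k=q+l$, and the denominator $\lambda-2q\cdot l$ is linear in $l$. Let $h_n(u)=-u^n\ln(-u)/n!$, whose $(n+1)$-th derivative is $-1/u$. Treating $\lambda$ as independent of $q$, we have
\begin{equation}
\int dl\,\psi\,\frac{l^{\rho_1}\cdots l^{\rho_n}}{\lambda-2q\cdot l}=\frac1{2^n}\frac{\partial^n\Phi_n}{\partial q_{\rho_1}\cdots\partial q_{\rho_n}},\qquad \Phi_n=\int dl\,\psi\,h_n'(2q\cdot l-\lambda).\label{eq:tensor}
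\end{equation}
Introduce the roots of $p^2-yp+t=0$,
\begin{equation}
q_\pm=\tfrac12(y\pm R),\qquad R=\sqrt{y^2-4t}.
\end{equation}
As the direction of $l$ varies, $2q\cdot l$ is distributed uniformly between $\omega q_-$ and $\omega q_+$. The angular integral is therefore elementary:
\begin{equation}
\Phi_n=\frac{g_n(q_+)-g_n(q_-)}{q_+-q_-},\qquad g_n(p)=\int_0^\infty d\omega\,\psi(\omega)\,h_n(\omega p-\lambda).\label{eq:Phi}
\end{equation}
This calculation applies where the denominator cannot vanish. For $t\ge0$ that includes $y<-2\sqrt t$. For $t<0$ it includes all non-real $y$, since $q_\pm$ then lie in the same half plane. Eq.~(\ref{eq:Phi}) provides the continuation to other $y$.

The function $g_n$ is analytic off the positive real axis, and
\begin{equation}
\frac1\pi{\rm Im}\,g_n(p+i0)=K_n(p)\equiv\theta(p)\,p^n\,\Psi^{(n)}(\lambda/p).
\end{equation}
For non-real $y$ neither root is positive. Since Eq.~(\ref{eq:Phi}) is symmetric in the roots, $\Phi_n$ is analytic off the real $y$ axis. It is real for $y^2<4t$, where the roots are complex conjugates. For $y^2>4t$ we have $\partial q_\pm/\partial y=\pm q_\pm/R$. Under $y\to y+i0$, a positive $q_+$ therefore moves above the cut and a positive $q_-$ moves below it. It follows that
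\begin{equation}
H_n\equiv\frac1\pi{\rm Im}\,\Phi_n=\theta(y^2-4t)\,\frac{K_n(q_+)+K_n(q_-)}{R}=\frac{\partial U_n}{\partial y},\qquad U_n=\theta(y^2-4t)\int_{q_-}^{q_+}\frac{dp}{p}K_n(p).\label{eq:H}
\end{equation}
The amplitudes are sampled at $\xi_\pm=\lambda/q_\pm$, the analogues of the Nachtmann variable. The second root contributes only for $t>0$.

On a function of $y$ and $t$, the derivative $\frac12\partial/\partial q_\rho$ acts as $v^\rho A+q^\rho B$, where
\begin{equation}
A=\partial/\partial y,\qquad B=\partial/\partial t\qquad\text{at fixed }\lambda .
\end{equation}
Applying Eq.~(\ref{eq:tensor}) to the numerators in Eq.~(\ref{eq:N}) of the Appendix, we obtain $\rho_e=\rho_3+\rho_8$ and $\rho_o=\rho_4+\rho_7$, with
\begin{align}
\rho_3&=4\big[AE_1+2BE_2-E_4(A\slashed q+tB)\big]H_1+4SH_2,\nonumber\\
\rho_4&=4m\big[E_4(A+B\slashed q)-BE_1\big]H_1,\nonumber\\
\rho_7&=-2\big[mS+ABE_1\slashed q+B^2(2E_2\slashed q-tE_1)\big]H_2-2\big[S(A+B\slashed q)+B^2E_1\big]H_3,\nonumber\\
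\rho_8&=2B\big[m(AE_1+2BE_2-BE_1\slashed q)+2(A+yB)E_2-2tBE_3+E_4\slashed q-E_1\big]H_2\nonumber\\
&\quad+2\big[S(2A+yB)+2B^2E_3\big]H_3,\nonumber\\
S&\equiv2B^2E_2+2ABE_3+BE_4 .\label{eq:R}
\end{align}
In $\rho_i$ the $H_n$ are built from $\psi_i$. The operators $A$ and $B$ act only on $H_n$, in the sense of distributions, and $\lambda=m^2-t$ is set afterwards. Eqs.~(\ref{eq:SR}), (\ref{eq:H}) and (\ref{eq:R}) are our main result. A check based on the Ward identity is given in the Appendix.

\subsection{Relations among the Form Factors}

Consider the $S$-wave amplitude
\begin{equation}
\psi_3=\psi_4=\psi,\qquad\psi_7=\psi_8=0,\label{eq:Swave}
\end{equation}
with $\psi$ arbitrary. Then $\mathcal M^\alpha$ has the structure $\slashed l\gamma^\alpha(1+\slashed v)$. The spectator $q_2$ has only large components, and $q_1$ is in the same partial wave as the light quark of a $B$ meson. This is an additional assumption, suggested by the quark model. It implies $f^{(1)}=f^{(2)}$, as found approximately in two-point sum rules~\cite{GKY,Ali}.

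Let $\langle X\rangle=\mathcal C\int^{y_0}dy\,e^{(M_1^2-s)/M^2}X$ and
\begin{equation}
I_1=\langle AH_1\rangle,\quad I_2=-\langle BH_1\rangle,\quad I_3=-\langle BH_2\rangle,\quad I_4=\langle B^2H_2\rangle,\quad I_5=-\langle ABH_2\rangle .
\end{equation}
The coefficients of the $E_j$ in $[\rho_3+\rho_4]_-$ and $[\rho_3-\rho_4]_+$ give
\begin{align}
F_1&=I_1+mI_2,& F_4&=(\bar M+M_2)F_1+mI_1+tI_2-I_3,\nonumber\\
G_1&=I_1-mI_2,& G_4&=-(\bar M-M_2)G_1-mI_1+tI_2-I_3,\nonumber\\
F_2&=G_2=2(I_4-I_2),& F_3&=G_3=-F_2-2I_5/M_2 .\label{eq:FF}
\end{align}
Eliminating the $I_j$, we find
\begin{equation}
F_2=G_2,\qquad F_3=G_3,\qquad F_4-G_4=(\bar M+M_2+m)F_1+(\bar M-M_2+m)G_1 .\label{eq:rel}
\end{equation}
These relations hold for every $\psi$, $M^2$, $s_{\rm th}$ and $q^2<m^2$, with no expansion in $1/m$ or in the recoil. The first two require only $\psi_7=\psi_8=0$, because $\rho_4$ does not contribute to $E_2$ or $E_3$.

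In the local duality limit $M^2\to\infty$~\cite{NR}, the $y$ integration turns $H_n$ into $U_n$ at $y=y_0$. Using $Aq_\pm=\pm q_\pm/R$ and $Bq_\pm=\mp1/R$, we get
\begin{align}
I_1&=\frac{\mathcal C}{R}\sum_\pm q_\pm\Psi^{(1)}(\xi_\pm),\qquad I_2=\frac{\mathcal C}{R}\sum_\pm\Psi^{(1)}(\xi_\pm),\qquad I_3=\frac{\mathcal C}{R}\sum_\pm q_\pm\Psi^{(2)}(\xi_\pm),\nonumber\\
I_4&=\frac{\mathcal C(\chi_+-\chi_-)-2I_3}{R^2},\qquad I_5=\frac{\mathcal C(q_+\chi_+-q_-\chi_-)-y_0I_3}{R^2},\label{eq:LD}
\end{align}
where $\chi_\pm=\Psi^{(2)}(\xi_\pm)+\xi_\pm\Psi^{(1)}(\xi_\pm)$. The terms with $q_-$ are absent for $t\le0$. In that region a fourth relation is independent of $\psi$:
\begin{equation}
\frac{G_1}{F_1}=\frac{q_+-m}{q_++m}\bigg|_{y=y_0}.\label{eq:ratio}
\end{equation}

\section{Numerical results}
\label{sec:num}

\subsection{Transition Form Factors}

To illustrate the formulas we use Eq.~(\ref{eq:Swave}) with the exponential shape familiar from $B$ mesons~\cite{GN,BFWY}:
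\begin{equation}
\psi(\omega)=\frac{f}{\omega_0^3}e^{-\omega/\omega_0},\qquad \Psi^{(n)}(\xi)=f\omega_0^{n-2}e^{-\xi/\omega_0},\qquad f=f^{(1)}=f^{(2)}=0.038~{\rm GeV}^3,
\end{equation}
with $f$ from Ref.~\cite{GKY}. We fix $\omega_0$ by the moment argument of Ref.~\cite{GN}. The total energy flowing into the local static current is $\bar\Lambda=M_2-m_{Q'}$. The static quark carries none of it by its equation of motion, and isospin divides it equally between $q_1$ and $q_2$. The model has mean $v\cdot l$ equal to $3\omega_0/2$, so $\omega_0=\bar\Lambda/3$. With $m_c=1.35$~GeV and $m_b=4.7$~GeV this gives $\omega_0\simeq0.38$~GeV for both flavors.

The other inputs are in Tab.~\ref{tab:in}. They follow Ref.~\cite{HS}, including $\bar M=M_1$, except that $M_2$ is the measured spin-3/2 mass~\cite{PDG}. Tab.~\ref{tab:ff} gives the form factors from Eqs.~(\ref{eq:FF}) and (\ref{eq:LD}). All our numbers are hand evaluations of the closed formulas, and no fit is involved.

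\begin{table}[!htb]
\caption{Inputs and derived quantities, in powers of GeV. Both $y_0$ and $\kappa=m^2/(y_0\omega_0)$ refer to $q^2=0$.}\label{tab:in}
\begin{tabular}{l|cccc|ccc}\hline\hline
Channel&$M_1$&$M_2$&$f_\Xi$&$s_{\rm th}$&$y_0$&$\kappa$&$\mathcal Cf$\\\hline
$\Xi_{cc}\to\Sigma_c^*$&3.621&2.518&0.109(21)&16(2)&3.836&1.250&0.1400\\
$\Xi_{bc}\to\Sigma_b^*$&6.943&5.833&0.176(40)&54(3)&3.425&1.400&0.0741\\
$\Xi_{bc}\to\Sigma_c^*$&6.943&2.518&0.176(40)&54(3)&18.93&3.071&0.0320\\
$\Xi_{bb}\to\Sigma_b^*$&10.143&5.833&0.281(71)&112(5)&13.37&4.349&0.0449\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[!htb]
\footnotesize
\caption{Form factors at $q^2=0$. The last two rows refer to $\Xi_{bc}\to\Sigma_b^*$. We have reversed the sign of the $F_i$ of Ref.~\cite{Yu2}, as discussed in the text, and the overall sign of Ref.~\cite{HS}.}\label{tab:ff}
\begin{tabular}{l|cccc|cccc|c}\hline\hline
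&$M_1F_1$&$M_1^2F_2$&$M_1M_2F_3$&$F_4$&$M_1G_1$&$M_1^2G_2$&$M_1M_2G_3$&$G_4$&$F_1/F_1^{\rm LC}$\\\hline
$\Xi_{cc}\to\Sigma_c^*$&0.52&$-0.70$&0.39&0.98&0.25&$-0.70$&0.39&$-0.26$&0.93\\
$\Xi_{bc}\to\Sigma_b^*$&0.46&$-1.29$&0.98&0.90&0.20&$-1.29$&0.98&$-0.12$&0.90\\
$\Xi_{bc}\to\Sigma_c^*$&0.034&$-0.019$&0.004&0.063&0.020&$-0.019$&0.004&$-0.033$&0.86\\
$\Xi_{bb}\to\Sigma_b^*$&0.021&$-0.021$&0.008&0.040&0.010&$-0.021$&0.008&$-0.012$&0.68\\\hline
QCDSR~\cite{Yu2}&0.61(14)&$-1.50(32)$&1.00(22)&1.20(26)&0.26(4)&$-1.90(32)$&1.40(24)&$-0.15(4)$&\\
LCSR~\cite{HS}&0.38(9)&--&--&1.47(15)&0.46(8)&--&--&0.02(1)&\\\hline\hline
\end{tabular}
\end{table}

Several features of these results deserve comment.
\begin{itemize}
\item The size of the $x^2$ terms can be read off analytically. At $q^2=0$ and $M^2\to\infty$, the summed result and the light-cone result from Eqs.~(\ref{eq:W}) and (\ref{eq:WW}) are
\begin{equation}
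F_1=\mathcal C\,\Psi^{(1)}\Big(\frac{m^2}{y_0}\Big)\Big[1+\frac m{y_0}\Big],\qquad F_1^{\rm LC}=\mathcal C\,\Psi^{(1)}(\omega_*)\Big[1+\frac{m\omega_*}{m^2+\omega_*^2}\Big],
\end{equation}
where $\omega_*>0$ solves $\omega_*^2+y_0\omega_*=m^2$. The summation lowers $F_1(0)$ by 7\% to 32\%.

\item The normalization is governed by $I_1\propto e^{-\kappa}/(\omega_0f_\Xi)$. We propagate the errors of Tab.~\ref{tab:in}, $\delta m=0.1$~GeV and $\delta\omega_0=0.05$~GeV linearly and add them in quadrature. This gives about 40\% for the first three channels and 60\% for $\Xi_{bb}$. The errors of $f$, of the model and of the neglected corrections are not included. Much of the uncertainty cancels in ratios. For example, Eq.~(\ref{eq:ratio}) gives $G_1/F_1=0.43\pm0.07$ for $\Xi_{bc}\to\Sigma_b^*$.

\item At $q^2=0$ the spectral density of $F_1+G_1$ has the mean value $\bar s=M_2^2+(M_2m^2/\omega_0)e^\kappa\,\Gamma(0,\kappa)$. In the order of Tab.~\ref{tab:in}, $\sqrt{\bar s}=3.54$, 6.87, 6.63 and 9.96~GeV, all within 5\% of $M_1$. To first order, a finite Borel parameter multiplies $F_1+G_1$ by $1+(M_1^2-\bar s)/M^2$. For the values $M^2=15$--$20$~GeV$^2$ of Ref.~\cite{HS}, this adds about 5\% for $c\to d$ and 20\% for $b\to u$.

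\item The QCDSR results of Ref.~\cite{Yu2} for $\Xi_{bc}\to\Sigma_b^*$ provide an independent test. Their relative sign between the vector and axial sets is opposite to ours, and we reverse it for the comparison. This sign does not affect the widths. With ours $F_4G_4<0$, so that helicity $-3/2$ dominates over $+3/2$, as expected for a left-handed current. The central values of $M_1F_1:F_4:M_1G_1:G_4$ are
\begin{align}
\text{this work:}\quad&1:1.94:0.43:-0.25,\nonumber\\
\text{QCDSR~\cite{Yu2}:}\quad&1:1.97:0.43:-0.25,\nonumber\\
\text{parallel LCSR~\cite{HS}:}\quad&1:3.9:1.2:0.05 .
\end{align}
The disagreement between the two methods in these ratios disappears with the complete sum rule.

\item The same QCDSR results test Eq.~(\ref{eq:rel}) with no model for $\psi$. The two sides of the third relation are 1.35 and 1.33 at $q^2=0$. At $q^2=-1$~GeV$^2$ (Table~II of Ref.~\cite{Yu2}) they are 0.977 and 0.984. The values of Ref.~\cite{HS} at $q^2=0$ give 1.45 and 0.94 instead. The first two relations hold for the QCDSR central values within 20--30\%.
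\end{itemize}

\subsection{Semi-leptonic Decays}

Let $Q_\pm=(M_1\pm M_2)^2-t$. Up to phases, the axial helicity amplitudes are
\begin{align}
H^A_{3/2,1}&=\sqrt{Q_+}\,G_4,\qquad H^A_{1/2,1}=\sqrt{\frac{Q_+}3}\Big(G_4-\frac{Q_-}{M_2}G_1\Big),\nonumber\\
H^A_{1/2,0}&=\sqrt{\frac{2Q_+}{3t}}\,\frac{(M_1^2-M_2^2-t)G_4+(M_1+M_2)Q_-G_1+\frac12Q_+Q_-(G_2+G_3)}{2M_2}.
\end{align}
The vector amplitudes follow from $G_i\to F_i$ and $M_1\to-M_1$. These expressions agree with Ref.~\cite{HS}, except that $M_1-M_2$ is printed there in the $G_1$ term of $H^A_{1/2,0}$. The factor $M_1+M_2$ follows from the Dirac equation, which gives $\bar u_\alpha\slashed\epsilon_0u=2(M_1+M_2)(\epsilon_0\cdot P)\,\bar u_\alpha u/Q_+$ for the longitudinal $W$ polarization $\epsilon_0$. For massless leptons,
\begin{equation}
\frac{d\Gamma}{dt}=\frac{G_F^2|V_{\rm CKM}|^2\sqrt{Q_+Q_-}}{192\pi^3M_1^3}\,T(t),\qquad T=t\sum\big(|H^V|^2+|H^A|^2\big).\label{eq:width}
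\end{equation}
The sum runs over the three helicity configurations above. The $(1/2,0)$ terms give $\Gamma_L$ and the others give $\Gamma_T$.

We take $G_F=1.166\times10^{-5}$~GeV$^{-2}$, $|V_{cd}|=0.225$, $|V_{ub}|=0.00357$ and the lifetimes of Ref.~\cite{HS}. The integrals are given in the Appendix and the results in Tab.~\ref{tab:w}.

\begin{table}[!htb]
\caption{Estimated widths and branching ratios for $l=e,\mu$, with the central values of Ref.~\cite{HS}. The isospin partners with two equal light quarks have twice these widths.}\label{tab:w}
\begin{tabular}{l|c|ccc|cc}\hline\hline
Channel&$\tau$/fs&$\Gamma$/GeV&${\cal B}$&$\Gamma_T/\Gamma_L$&$\Gamma$/GeV~\cite{HS}&$\Gamma_T/\Gamma_L$~\cite{HS}\\\hline
$\Xi_{cc}^{++}\to\Sigma_c^{*+}l^+\nu$&256&$9.7\times10^{-16}$&$3.8\times10^{-4}$&1.2&$8.0\times10^{-17}$&0.29\\
$\Xi_{bc}^{+}\to\Sigma_b^{*0}l^+\nu$&244&$2.9\times10^{-16}$&$1.1\times10^{-4}$&1.3&$1.9\times10^{-16}$&0.34\\
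$\Xi_{bc}^{0}\to\Sigma_c^{*+}l^-\bar\nu$&93&$1.0\times10^{-17}$&$1.4\times10^{-6}$&1.7&$1.5\times10^{-17}$&0.017\\
$\Xi_{bb}^{-}\to\Sigma_b^{*0}l^-\bar\nu$&370&$7\times10^{-18}$&$4\times10^{-6}$&2.1&$7.7\times10^{-17}$&0.27\\\hline\hline
\end{tabular}
\end{table}

We make three remarks on Tab.~\ref{tab:w}.
\begin{itemize}
\item The entries are estimates. The normalization error alone is a factor of two or more in the rate. Moreover, roughly half of each width comes from the region near zero recoil, where $\lambda$ is small and Eq.~(\ref{eq:LD}) serves only as an extrapolation.
\item The $\Xi_{cc}$ width is twelve times that of Ref.~\cite{HS}. The factor $1/3$ found below Eq.~(\ref{eq:map}) makes a change of this order plausible. The LCDA models also differ, so we do not attribute all of it to the transverse amplitudes.
\item Transverse polarization is the larger component in every channel, whereas the parallel LCDAs alone gave $\Gamma_T/\Gamma_L<0.35$. This ratio does not depend on $f$ or $f_\Xi$.
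\end{itemize}

\section{Conclusions}
\label{sec:con}

We have derived the leading-order light-cone sum rules for $\Xi_{QQ'}\to\Sigma_{Q'}^*$ with the complete three-quark matrix element, and shown that the transverse LCDAs are required by its local limit. In the Wandzura--Wilczek approximation we have summed all $x^2$ corrections for arbitrary amplitudes. For an $S$-wave amplitude the eight form factors reduce to five integrals, which have closed forms in the local duality limit. For $\Xi_{bc}\to\Sigma_b^*$ the resulting relations and ratios agree with recent three-point sum rules, up to the relative sign of the two currents.

The absolute normalization remains less precise than that quoted in Ref.~\cite{Yu2}. Improving it requires better decay constants and the radiative corrections. It also requires the four-particle amplitudes with a gluon, which first enter at the same operator dimension as the $x^2$ terms.

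\section{Appendix}

Define $X_i=\gamma^\nu\gamma_\mu\Gamma_i^\alpha(z)\gamma_\nu$ and $Y_i=\gamma^\nu\slashed k\gamma_\mu\Gamma_i^\alpha(z)\gamma_\nu$, with $\bar u_\alpha$ understood on the left. The contraction $\gamma^\nu\cdots\gamma_\nu$ reverses an odd string and multiplies it by $-2$. It turns $\slashed a\slashed b$ into $4a\cdot b$, and $\slashed a\slashed b\slashed c\slashed d$ into $2(\slashed d\slashed a\slashed b\slashed c+\slashed c\slashed b\slashed a\slashed d)$. Together with Eq.~(\ref{eq:RS}), these rules give
\begin{equation}
\begin{array}{c|c|c}
i&X_i&Y_i\\\hline
1&4g^\alpha_\mu&0\\
2&0&4(g^\alpha_\mu\slashed k-k^\alpha\gamma_\mu)\\
3&0&4(k^\alpha\slashed z\gamma_\mu-g^\alpha_\mu\slashed z\slashed k+z^\alpha\gamma_\mu\slashed k)\\
4&4(z^\alpha\gamma_\mu-g^\alpha_\mu\slashed z)&0\\
5&-2z^\alpha\gamma_\mu&4z^\alpha k_\mu\\
6&4z^\alpha v_\mu&-2z^\alpha\gamma_\mu\slashed k\\
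7&4z^\alpha z_\mu&-2z^\alpha\slashed z\gamma_\mu\slashed k\\
8&-2z^\alpha\slashed z\gamma_\mu&2z^\alpha(\slashed k\gamma_\mu\slashed z+\slashed z\gamma_\mu\slashed k\slashed v)
\end{array}
\end{equation}
On the light cone, $W_i=(mX_i-Y_i)D_1$, where $z_\rho=\partial/\partial k^\rho$ acts on all the $k$ dependence. The identities $\partial_\rho D_n=2k_\rho D_{n+1}$ and $k^2D_2=m^2D_2-D_1$ then give Eq.~(\ref{eq:W}). For $i=7,8$ a useful intermediate step is
\begin{equation}
\partial_\rho\big(\slashed k\gamma_\mu\gamma^\rho D_1\big)=\partial_\rho\big(\gamma^\rho\gamma_\mu\slashed kD_1\big)=(4k_\mu\slashed k-2m^2\gamma_\mu)D_2 .
\end{equation}

For the on-shell representation, the numerators are $\mathcal N_i=Y_i-mX_i$ at $z=l$, $k=q+l$ and $l^2=0$:
\begin{align}
\mathcal N_3&=4(q^\alpha\slashed l\gamma_\mu-g^\alpha_\mu\slashed l\slashed q+l^\alpha\gamma_\mu\slashed q)+8l^\alpha l_\mu,\nonumber\\
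\mathcal N_4&=4m(g^\alpha_\mu\slashed l-l^\alpha\gamma_\mu),\nonumber\\
\mathcal N_7&=-2l^\alpha(2ml_\mu+\slashed l\gamma_\mu\slashed q)-4l^\alpha l_\mu\slashed l,\nonumber\\
\mathcal N_8&=2l^\alpha(m\slashed l\gamma_\mu+\slashed q\gamma_\mu\slashed l+\slashed l\gamma_\mu\slashed q\slashed v)+8l^\alpha l_\mu\,v\cdot l .\label{eq:N}
\end{align}
With $L^\rho=v^\rho A+q^\rho B$ acting only on $H_n$, Eq.~(\ref{eq:tensor}) amounts to the substitutions
\begin{align}
&l^\rho\to L^\rho H_1,\qquad l^\rho l^\sigma\to\big(L^\rho L^\sigma+\tfrac12g^{\rho\sigma}B\big)H_2,\nonumber\\
&l^\rho l^\sigma l^\tau\to\big[L^\rho L^\sigma L^\tau+\tfrac12B(g^{\rho\sigma}L^\tau+g^{\rho\tau}L^\sigma+g^{\sigma\tau}L^\rho)\big]H_3 .
\end{align}
For example, $2l^\alpha l_\mu\to SH_2$. One more use of Eq.~(\ref{eq:RS}) gives Eq.~(\ref{eq:R}).

As a check, on the cut $k^2=m^2$ we have $(m-\slashed k)\slashed q\slashed l=-m(m-\slashed q)\slashed l$. Therefore $q^\mu\mathcal N_i=m\gamma^\nu(m-\slashed q)\Gamma_i^\alpha(l)\gamma_\nu$, which requires
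\begin{align}
q^\mu\rho_3&=4m^2q^\alpha BH_1,& q^\mu\rho_7&=-2mq^\alpha B\big[\lambda H_1+m(A+B\slashed q)H_2\big],\nonumber\\
q^\mu\rho_4&=4mq^\alpha AH_1,& q^\mu\rho_8&=2mq^\alpha B\big[m(2A+yB)+A\slashed q+tB\big]H_2 .
\end{align}
Direct contraction of Eq.~(\ref{eq:R}) reproduces all four. One needs only the homogeneity relation $(yA+2tB)H_n=(n-1)H_n+\lambda H_{n-1}$, which follows from Eq.~(\ref{eq:H}), and its derivatives.

Finally, we integrate Eq.~(\ref{eq:width}). Setting $t=(M_1-M_2)^2(1-u^2)$ and $w(u)=\sqrt{Q_+}\,T/(\mathcal Cf)^2$ gives
\begin{equation}
\Gamma=\frac{G_F^2|V_{\rm CKM}|^2(\mathcal Cf)^2(M_1-M_2)^3}{192\pi^3M_1^3}\int_{-1}^1du\,u^2w(u).
\end{equation}
We use the seven-point Gauss--Legendre rule for $c\to d$, with nonzero nodes $|u|=0.406$, 0.742, 0.949. For $b\to u$ we use the nine-point rule, with $|u|=0.324$, 0.613, 0.836, 0.968. In units of $10^3$~GeV$^5$, the values are
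\begin{equation}
\begin{array}{l|l|c}
&w\text{ at the nodes}&\int du\,u^2w\\\hline
\Xi_{cc}\to\Sigma_c^*&4.73,\ 2.28,\ 0.947&1.52\\
\Xi_{bc}\to\Sigma_b^*&39.7,\ 16.3,\ 5.73&11.3\\
\Xi_{bc}\to\Sigma_c^*&901,\ 244,\ 70.3,\ 29.5&129\\
\Xi_{bb}\to\Sigma_b^*&1612,\ 237,\ 31.3,\ 7.19&161
\end{array}
\end{equation}

\end{document}
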